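# Deterministic Approximate Furthest Neighbor

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $c$-approximate furthest neighbor search among $n$ points in $\mathbb R^d$, for $1<c<\sqrt2$, when an adversary chooses the queries. Banihashem et al. recently gave a randomized structure for this setting with query time $\tilde O(\min\{dn^{1/c^2},\,d+n^{2/c^2}\})$. Hajiaghayi and Monemizadeh then gave a randomized structure with near-linear space and query time $n^{c^2(2-c^2)+o(1)}\,\mathrm{poly}_c(d)$.

We show that randomness is unnecessary and that a linear dependence on $d$ suffices. For every $\varepsilon>0$, we construct in deterministic polynomial time a structure of size $\tilde O(dn^{2/c^2+\varepsilon})$ that answers every query deterministically in time $\tilde O(dn^{2/c^2-1+\varepsilon})$. If a query may toss fresh coins, the time drops to $\tilde O(d+n^{2/c^2-1+\varepsilon})$. Both bounds extend to a full time–space tradeoff. At near-linear space its query exponent is $2-\sqrt{1+3(c^2-1)^2}$, which is smaller than $c^2(2-c^2)$.

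## 1 Introduction

The analysis of a randomized data structure usually assumes that the queries are independent of its random bits. This assumption fails when a query is computed from earlier answers, as happens in iterative learning and optimization. A growing literature therefore designs geometric structures that withstand adaptive queries [CN20, AHKO26, BGG+26]. A deterministic structure withstands every adversary, but few are known in high dimensions.

**Furthest neighbors.** Given $P\subset\mathbb R^d$ and a query $q$, a *$c$-approximate furthest neighbor* ($c$-AFN) is a point $p\in P$ with $\|p-q\|\ge\frac1c\max_{x\in P}\|x-q\|$. A $\sqrt2$-AFN can always be found among at most $d+1$ points that determine the minimum enclosing ball [GIV01]. We therefore consider $1<c<\sqrt2$, and write $g=c^2-1$ throughout.

**Our problem.** Indyk [Ind03] answers oblivious queries in time $\tilde O(dn^{1/c^2})$. Banihashem et al. [BGG+26] show that adaptive queries break his structure, and they recover the same query time against an adversary who sees all past random bits. Hajiaghayi and Monemizadeh [HM26] obtain query exponent $1-g^2$ with near-linear space, at the cost of a factor polynomial in $d$. All of these constructions are randomized, which leads to the following question.

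> *Can the best known exponents be attained with no randomness at all, and with a linear dependence on the dimension?*

**Our contributions.** The answer is yes. For $0\le\sigma\le 1/g^2-1$, define

$$Q_c(\sigma)=\Big(\sqrt{1-g^2}-g\sqrt\sigma\Big)^2,\qquad \chi_c=2-\sqrt{1+3g^2},\qquad u_c=\frac{g^2(1-g^2)}{\big(1+g^2+\sqrt{1+3g^2}\big)^2},$$

$$\Lambda_c(\sigma)=\begin{cases}\chi_c-(3-\chi_c)\sigma&\text{if }\sigma<u_c,\\ Q_c(\sigma)&\text{if }\sigma\ge u_c.\end{cases}$$

For $\sigma<u_c$ we have $\Lambda_c(\sigma)<Q_c(\sigma)$.

**Theorem 1.1.** *Fix $1<c<\sqrt2$, $0\le\sigma\le1/g^2-1$ and $\varepsilon>0$. A deterministic polynomial-time algorithm preprocesses any $n$ points of $\mathbb R^d$ into a structure of $\tilde O(dn^{1+\sigma+\varepsilon})$ words with the following properties.*

1. *A deterministic procedure returns a $c$-AFN of every $q\in\mathbb R^d$ in worst-case time $\tilde O(dn^{\Lambda_c(\sigma)+\varepsilon})$.*
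2. *For every $q$, a procedure using fresh random bits returns a $c$-AFN with high probability, in worst-case time $\tilde O(d+n^{\Lambda_c(\sigma)+\varepsilon})$.*

*With $Q_c$ in place of $\Lambda_c$, the preprocessing time is $\tilde O(dn^{1+\sigma+\varepsilon}+nd(n+d))$. The second term can be dropped if $d=n^{o(1)}$. It can also be dropped if preprocessing may use random bits, in which case properties 1 and 2 hold for all $q$ simultaneously with high probability.*

Table 1 lists some instances. The value $\sigma=2/c^2-1$ exceeds $u_c$ and satisfies $Q_c(\sigma)=\sigma$. At $c^2=3/2$, this lowers the query exponent of [BGG+26] from $2/3$ to $1/3$ with the same space exponent. Their additive bound $d+n^{2/c^2}$ is not sublinear for any $c<\sqrt2$, whereas ours is sublinear in $n$ on this whole range.

| Source | Space | Query time | Randomness |
|---|---|---|---|
| [BGG+26] | $dn^{2/c^2}+d^2n^{1/c^2}$ | $dn^{1/c^2}$ | yes |
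| [BGG+26], factor $(1+\varepsilon)c$ | $d^2n^{2/c^2}$ | $d+n^{2/c^2}$ | yes |
| [HM26] | $n\,\mathrm{poly}_c(d)$ | $n^{1-g^2}\mathrm{poly}_c(d)$ | yes |
| Theorem 1.1 | $dn$ | $dn^{\chi_c}$ | none |
| Theorem 1.1 | $dn^{2/c^2}$ | $dn^{2/c^2-1}$ | none |
| Theorem 1.1 | $dn^{2/c^2}$ | $d+n^{2/c^2-1}$ | fresh bits per query |
| Theorem 1.1 | $dn^{1/g^2}$ | $d$ | none |

*Table 1. Bounds against adaptive queries, omitting logarithmic and $n^\varepsilon$ factors.*

Querying every input point also gives a deterministic $c$-approximation of the diameter in time $O(n^{2/c^2+\varepsilon})$ when $d=n^{o(1)}$.

**Scope.** The two curves are not new. The curve $Q_c$ is the filtering tradeoff of [ALRW17] at correlation $g$. In [HM26], $Q_c$ and $\Lambda_c$ are obtained as update exponents of randomized structures for dynamic diameter. Our contribution is to attain them for arbitrary furthest neighbor queries, deterministically, and with linear or additive dependence on $d$. We do not treat updates, and we prove no lower bound. It remains open whether $\Lambda_c$ is optimal, and whether a deterministic query can achieve the additive bound.

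### 1.1 Techniques

The construction has four steps.

1. **Base data structure.** In dimension $n^\delta$, we build a tree that alternates between removing dense clusters and applying spherical filters, as in [AR15, ALRW17]. We require *every* filter to hold few data points. This condition does not mention the query, so it can be checked during preprocessing. The main lemma finds, deterministically and in near-linear time, either such filters or a dense cluster.

2. **Implicit buckets.** Following [McC24, HM26], we save space by recovering the leaves of the tree through function inversion. We give a deterministic construction of the inversion tables.

3. **Dimension reduction.** We compute at most $d$ linear sketches of polylogarithmic dimension. For *every* query, the largest error over the data points is small on average over the sketches. The sketches are built from blocks of coordinates that preserve inner products between data points only. An expander converts this into a guarantee for all queries.

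4. **Efficient querying.** Each sketch proposes one candidate, and the average candidate is a good answer. Evaluating all of them could take time $d^2$. A knockout tournament selects a good one in time $\tilde O(d)$.

### 1.2 Related Work

**Adaptive queries.** Cherapanamjeri and Nelson [CN20] estimate distances from adaptive queries using many random sketches. Lemma 2.9 is a deterministic counterpart with additive error. Robust nearest neighbor search is studied in [AHKO26].

**Furthest neighbor search.** The use of an enclosing ball to turn furthest neighbor search into angular search goes back to Goel, Indyk and Varadarajan [GIV01]. The reduction to correlation $g$ appears in [HM26], which also improves the Hamming bounds of Andoni, Jiang and Zharkov [AJZ26].

**Derandomization.** Indyk [Ind00] gave deterministic constant-factor nearest neighbor structures with polynomial space. Ahle [Ahl17] and Wei [Wei19] built Las Vegas filters from exhaustively constructed low-dimensional families, an idea we reuse. Their running times remain random. Alman, Chan and Williams [ACW20] used expander walks for deterministic *offline* nearest and furthest neighbor search. Our way of distributing blocks along an expander is borrowed from coding theory [ABNNR92, GI03].

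**Function inversion.** Inversion tables are due to Hellman [Hel80] and were analyzed for general functions by Fiat and Naor [FN99]. We derandomize Oechslin's rainbow variant [Oec03]. McCauley [McC24] applied function inversion to nearest neighbor search.

## 2 A Deterministic AFN Algorithm

**Formal problem definition and model.** We use a real RAM with unit-cost arithmetic, square roots, exponentials and logarithms, and with integer operations on $O(\log(nd))$-bit words. The notation $\tilde O$ hides powers of $\log(nd)$. Constants may depend on all fixed parameters. Point sets may contain repetitions. The adversary sees the whole structure and all past random bits.

For $\alpha\in(0,1)$ and $u\ge0$, put

$$\rho_\alpha(u)=\Big(\sqrt{1-\alpha^2}-\alpha\sqrt u\Big)^2,$$

so that $Q_c=\rho_g$. Table 2 collects the main parameters.

| Parameter | Meaning |
|---|---|
| $\alpha$ | correlation threshold, slightly below $g$ |
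| $u$ | replication exponent |
| $\gamma$ | small loss in the exponents |
| $\kappa$ | threshold for a dense cluster |
| $D$ | dimension of the base structure |
| $K$ | splitting factor, a small power of $n$ |
| $J$ | number of sketches |

*Table 2. Parameters.*

We use powers of the Margulis–Gabber–Galil graphs; see [HLW06, Section 8].

**Fact 2.1.** *For every perfect square $N$ and $\zeta\in(0,1/2]$, one can construct in time $N\zeta^{-O(1)}$ a regular multigraph on $N$ vertices, of degree $\zeta^{-O(1)}$, whose symmetric transition matrix $M$ satisfies $\|M-M_0\|\le\zeta$. Here $M_0$ has all entries $1/N$.*

Let $x_1,\dots,x_k$ be a stationary walk on this graph, and let $f_1,\dots,f_k$ take values in $[-1,1]$. Replacing the $k-1$ transitions by $M_0$ one at a time gives

$$\Big|\,\mathbb E\prod_i f_i(x_i)-\prod_i\mathbb Ef_i\,\Big|\le k\zeta.\tag{1}$$

### 2.1 Base Data Structure

A *filter* is a pair $(U,V)$ of subsets of the unit sphere. Data points are tested against $U$ and queries against $V$.

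**Definition 2.2 (splitting family).** Let $X$ be a set of unit vectors in $\mathbb R^D$. A family of at most $K^{1+u+\gamma}$ filters $(U_i,V_i)$ *splits* $X$ if it has the following properties.

1. *Covering.* For all unit $x,y$ with $\langle x,y\rangle\ge\alpha$, some $i$ has $x\in U_i$ and $y\in V_i$.
2. *Low degree.* Every unit vector lies in at most $K^{u+\gamma}$ sets $U_i$ and at most $K^{\rho_\alpha(u)+\gamma}$ sets $V_i$.
3. *Lightness.* Every $i$ has $|X\cap U_i|\le|X|/K^{1-\gamma}$.

**Lemma 2.3 (split or cluster).** *Fix $\alpha,\gamma\in(0,1)$ and $u\ge0$. For every sufficiently small constant $\kappa>0$ there is a constant $C\ge2+u$ with the following property. Given a nonempty set $X$ of unit vectors in $\mathbb R^D$, with $D\ge2$ and $K\ge D^C$, one can find in deterministic time $|X|K^C$ either*

- *a* cluster, *that is, a set $Y\subseteq X$ with $|Y|\ge|X|/K$ whose mean has norm at least $\kappa$; or*
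- *a family that splits $X$. It is stored in $K^C$ words, and the sets containing a given vector can be listed in time $K^C$.*

The proof uses a low-dimensional code that behaves like a Gaussian sample. Its construction is in Appendix A. Put $t=\sqrt{2\ln K}$.

**Claim 2.4.** *Fix $b\ge1$, $\lambda\in(0,b]$ and a sufficiently small $\xi>0$. For large $K$ there is $L=\Theta(t^2)$ for which one can construct, in deterministic time $K^{O(1)}$, a multiset $W\subset\mathbb R^L$ of at most $K^{b^2+O(\xi)}$ vectors with $\|w\|^2\le(1+\xi)L$. For all $x,y\in\mathbb R^L$ of norm at most $1+\xi$:*

- *(W1) if $\|a\|\le bt$, then some $w\in W$ has $\langle w-a,x\rangle\ge-\xi t$ and $\langle w-a,y\rangle\ge-\xi t$;*
- *(W2) for $\ell\in\{1,\lambda\}$, at most $K^{b^2-\ell^2+O(\xi)}$ vectors $w\in W$ have $\langle w,x\rangle\ge\ell t$.*

*The constants in $O(\xi)$ depend only on an upper bound for $b$.*

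*Proof of Lemma 2.3.* Let $\xi$ be a small constant. Below, the constants in $O(\xi)$ depend only on $\alpha$ and $u$. By taking $C$ large, we may assume that $K$ is large and $D\le K^\xi$. Set

$$b_0=\sqrt{1+u},\qquad\lambda=\alpha+\sqrt{(1-\alpha^2)u}.$$

Then $b_0^2-\lambda^2=\rho_\alpha(u)$. Choose $b_1=b_0+O(\xi)$ so that

$$b_1(\ell/b_0-\xi)\ge\ell+\xi\qquad\text{for }\ell\in\{1,\lambda\},\tag{2}$$

and take $W$ from Claim 2.4 with $b=(1+\xi)b_1$.

**The filters.** Let $\mathcal S$ be an explicit family of $L\times D$ sign matrices with 4-wise independent entries, of size $O((LD)^2)\le K^{3\xi}$ [ABI86]. For a sign matrix $H$ to be chosen later, let $H_\Sigma=L^{-1/2}H\circ\Sigma$, where $\circ$ is the entrywise product. Each $(\Sigma,w)\in\mathcal S\times W$ defines a filter

$$U=\{x:\|H_\Sigma x\|\le1+\xi,\ \langle w,H_\Sigma x\rangle\ge t\},\qquad V=\{y:\|H_\Sigma y\|\le1+\xi,\ \langle w,H_\Sigma y\rangle\ge\lambda t\}.$$

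There are $T\le K^{1+u+O(\xi)}$ filters. By (W2), the two degrees are at most $K^{u+O(\xi)}$ and $K^{\rho_\alpha(u)+O(\xi)}$, whatever $H$ is.

**Covering holds for every $H$.** Let $\langle x,y\rangle\ge\alpha$. Put $\vartheta=\arccos\alpha$ and $\varphi=\arccos(1/b_0)$, so that $\cos(\vartheta-\varphi)=\lambda/b_0$. The angle between $x$ and $y$ is at most $\vartheta\le\varphi+|\vartheta-\varphi|$. Hence some unit vector $e$ on the arc between them has $\langle e,x\rangle\ge1/b_0$ and $\langle e,y\rangle\ge\lambda/b_0$.

For uniform $\Sigma\in\mathcal S$, the entries of $H\circ\Sigma$ are 4-wise independent. Thus $\|H_\Sigma z\|^2$ has mean $\|z\|^2$ and variance at most $2\|z\|^4/L$. Since $L$ is large, Chebyshev's inequality gives a $\Sigma$ that preserves the squared norms of $x,y,e,e\pm x,e\pm y$ within $1\pm\xi$. By polarization, it preserves $\langle e,x\rangle$ and $\langle e,y\rangle$ within $\pm\xi$.

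The vector $a=b_1tH_\Sigma e$ has norm at most $bt$. By (2), it satisfies $\langle a,H_\Sigma x\rangle\ge(1+\xi)t$ and $\langle a,H_\Sigma y\rangle\ge(\lambda+\xi)t$. Now (W1) gives a filter with $x\in U$ and $y\in V$.

**Choosing $H$.** Let $k=\lceil1/\xi\rceil$ and $\kappa\le1/k$. Pad $X$ with zero vectors to a square size $N\le4|X|$; these vectors lie in no $U$. Place the graph of Fact 2.1 on the padded set, with $\zeta=(4K)^{-k}/(2Dk^3)$. It has $|X|K^{O(1)}$ walks $x_1,\dots,x_k$. Writing $v=x_1+\dots+x_k$, define

$$Z(H)=\sum_{(\Sigma,w)}\ \mathbb E_{\text{walk}}\exp\Big(t\langle w,H_\Sigma v\rangle-\tfrac12(1+\xi)t^2\|v\|^2\Big).$$

For uniform $H$, the quantity $\langle w,H_\Sigma v\rangle$ is a sum of independent signs. Its squared coefficients add up to $\|w\|^2\|v\|^2/L\le(1+\xi)\|v\|^2$. Since $\cosh z\le e^{z^2/2}$, we get $\mathbb E_HZ\le T$.

When some entries of $H$ are fixed, the conditional expectation of each term is an explicit product of exponentials and hyperbolic cosines. Fixing the entries one at a time therefore yields an $H$ with $Z(H)\le T$, in time $|X|K^{O(1)}$.

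**Lightness.** Compute all the sets $X\cap U$. If one of them is a cluster, output it. Otherwise, consider any $Y=X\cap U$ with $|Y|\ge|X|/K$. Its mean $\mu$ has $\|\mu\|<\kappa$, and its density $\theta=|Y|/N$ is at least $1/(4K)$.

Let $E$ be the event that the walk stays in $Y$. By (1), $\Pr[E]\ge\theta^k/2$. For $i\ne j$, applying (1) to each of the $D$ coordinates gives

$$\mathbb E\big[\mathbf 1_E\langle x_i,x_j\rangle\big]\le\theta^k\|\mu\|^2+Dk\zeta\le\frac{3\theta^k}{2k^2}.$$

Hence $\mathbb E[\|v\|^2\mid E]\le k+3$. On $E$ we also have $\langle w,H_\Sigma v\rangle\ge kt$. Keep only this filter's term in $Z(H)$ and apply Jensen's inequality conditionally on $E$:

$$T\ \ge\ \frac{\theta^k}{2}\exp\Big(kt^2-\tfrac12(1+\xi)(k+3)t^2\Big)=\frac{\theta^k}{2}K^{2k-(1+\xi)(k+3)}.$$

Taking $k$-th roots gives $\theta\le K^{-1+O(\xi)}$, and so $|Y|\le|X|K^{-1+O(\xi)}$. Finally, choose $\xi$ so that every $O(\xi)$ term is at most $\gamma$. ∎

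We now apply this lemma recursively. The parameter $s$ below controls how deep the recursion goes.

**Lemma 2.5 (base data structure).** *Fix $c_0>1$, $0<\alpha<\min\{1,c_0^2-1\}$, $u\ge0$, $s\in(0,1]$ and $\gamma\in(0,1)$. There is $\delta\in(0,\gamma]$ such that, for $n$ points in dimension $D\le n^\delta$, one can build in deterministic time $O(n^{1+su+2\gamma})$ a tree with the following properties.*

1. *Some leaves are* buckets, *each a set of at most $n^{1-s+\gamma}$ points.*
2. *Apart from the contents of the buckets, the tree occupies $O(n^{s(1+u)+2\gamma})$ words.*
3. *For every $q$, a deterministic search taking time $O(n^{s\rho_\alpha(u)+2\gamma})$ reports some points and the names of some buckets. A reported point, or a point of a reported bucket, is a $c_0$-AFN of $q$.*

*Proof.* We may assume that $n$ is large and $D\ge2$. Take $\kappa$ and $C$ from Lemma 2.3, with $\kappa$ small enough that $c_0^2(1-3\kappa)\ge1+\alpha$. Put $\beta=\sqrt{1-\kappa^2/4}$, and let $A$ be the least integer with $4\beta^A\le1-1/c_0$. Set

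$$h=\lceil(C+2A+2)/\gamma\rceil,\qquad K=n^{s/h},\qquad\delta=s/(hC).$$

Then $K^{C+2A+2}\le n^\gamma$ and $K\ge D^C$.

Pick $z_0\in P$ and let $r_0=\max_{p\in P}\|p-z_0\|$. The tree is $\mathrm{Build}(P,z_0,0,0)$. In every call, $S$ lies in the ball of radius $r=r_0\beta^a$ around $z$. Within a call, write $\hat p=(p-z)/\|p-z\|$.

> **Algorithm 1: $\mathrm{Build}(S,z,a,\ell)$**
>
> To *carve at $z'$* means to remove from $S$ the set $S'$ of points within distance $\beta r$ of $z'$ and, if $S'\neq\emptyset$, to create the *ball child* $\mathrm{Build}(S',z',a+1,\ell)$.
>
> 1. If $a=A$, store one point of $S$ and return.
> 2. If $\ell=h$, make $S$ a bucket and return.
> 3. Carve at $z$.
> 4. While $S\ne\emptyset$:
>    - Let $X=\{\hat p:p\in S\}$. If the mean of $X$ has norm at least $\kappa$, take $X$ as a cluster. Otherwise apply Lemma 2.3.
>    - Given a cluster with mean $\mu$, carve at $z+\frac{\kappa r}{2}\cdot\frac{\mu}{\|\mu\|}$.
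>    - Given a splitting family, store it, together with $O(1)$ *witnesses* from $S$ whose directions $\hat p$ have mean of norm at most $2\kappa$. Create a *filter child* $\mathrm{Build}(S_i,z,a,\ell+1)$ for each nonempty $S_i=\{p\in S:\hat p\in U_i\}$, and return.

The witnesses are found greedily. Let $\mu$ be the mean of $X$, so $\|\mu\|<\kappa$. Having chosen $x_1,\dots,x_j$, choose $x_{j+1}\in X$ with $\langle x_{j+1}-\mu,\sum_{i\le j}(x_i-\mu)\rangle\le0$. Such a point exists by averaging. Then $\|\sum_{i\le j}(x_i-\mu)\|^2\le4j$ for all $j$, so $\lceil4/\kappa^2\rceil$ points suffice.

The search starts at the root and visits every ball child of each visited node. It reports all stored points, witnesses and buckets that it meets. At a node with a splitting family and $q\neq z$, it also visits the filter children $i$ with $(z-q)/\|z-q\|\in V_i$.

**Size and time.** In a cluster with mean $\mu$, at least a $\kappa/2$ fraction of the directions satisfy $\langle\hat p,\mu/\|\mu\|\rangle\ge\kappa/2$. If such a point has $\|p-z\|=\varrho r$, where $\varrho\in[0,1]$, then its squared distance to the new center is at most

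$$r^2\big(\varrho^2-\varrho\kappa^2/2+\kappa^2/4\big)\le\beta^2r^2.$$

Thus each carving in step 4 removes at least a $\kappa/(2K)$ fraction of $S$. A node therefore has $O(K\log n)\le K^2$ ball children. It takes $O(|S|K^{C+2})$ time to build, $O(K^{C+2})$ words to store, and $O(K^{C+2})$ time to search.

A path from the root has at most $A$ ball edges and at most $h$ filter edges, and $A,h$ are constants. Definition 2.2 now gives the following counts.

- The tree has $O(K^{2A+(1+u+\gamma)h})$ nodes.
- A search visits $O(K^{2A+(\rho_\alpha(u)+\gamma)h})$ nodes.
- Each point lies in $O(K^{(u+\gamma)h})$ nodes.
- Each bucket has at most $nK^{-(1-\gamma)h}$ points.

Since $K^h=n^s$, all the stated bounds follow.

**Correctness.** Let $p^*$ be a furthest point from $q$, at distance $F\ge r_0/2$. Consider a visited node that contains $p^*$. We show that it reports a valid answer or has a visited child containing $p^*$.

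If $a=A$, the stored point is within $2r_0\beta^A\le(1-1/c_0)F$ of $p^*$, so it is a $c_0$-AFN. If the node is a bucket, or if $p^*$ goes to a ball child, there is nothing to prove.

Otherwise the node has a splitting family and witnesses. Write $z-q=r_qy$ with $r_q\ge0$ and $\|y\|=1$. For every $p$ still in $S$,

$$\|p-q\|^2=\|p-z\|^2+r_q^2+2\|p-z\|\,r_q\langle\hat p,y\rangle.\tag{3}$$

Some witness $p$ has $\langle\hat p,y\rangle\ge-2\kappa$, and step 3 ensures $\|p-z\|>\beta r$. Hence

$$\|p-q\|^2\ge(1-2\kappa)(\beta^2r^2+r_q^2)\ge(1-3\kappa)(r^2+r_q^2).$$

If this witness is not a $c_0$-AFN, then $F^2>(1+\alpha)(r^2+r_q^2)$. Applying (3) to $p^*$ gives

$$2\|p^*-z\|\,r_q\langle\hat p^*,y\rangle>\alpha(r^2+r_q^2)\ge2\alpha\|p^*-z\|\,r_q.$$

So $r_q>0$ and $\langle\hat p^*,y\rangle>\alpha$. By the covering property, the search visits a filter child containing $p^*$. ∎

### 2.2 Space Reduction via Function Inversion

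The buckets are fibers of a function that is easy to evaluate. The next lemma lets us list them without storing them.

**Lemma 2.6.** *Let $f$ map $[N]$ to $O(\log N)$-bit strings. Suppose that $f$ can be evaluated in time $t_f$ and that all its fibers have size at most $B\le N$. For $1\le R\le N$, one can build in deterministic time $N^{O(1)}t_f$ a table of $\tilde O(N/R+R)$ words from which any fiber can be listed in deterministic time $\tilde O(BR^2t_f)$.*

*Proof.* If $R<128$, store $f$ as a sorted list. Otherwise, round $N$ and $B$ up to powers of two, giving each new input a private value. All hash functions below come from the standard pairwise independent families. These have size $N^{O(1)}$, so we can search them exhaustively, and their members take $O(1)$ words and $\tilde O(1)$ evaluation time.

We work in rounds. Let $Y\subseteq[N]$ be the set of inputs not visited in earlier rounds. Each round will visit at least $|Y|/64$ of them, so $O(\log N)$ rounds suffice.

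**Keys.** For a hash function $\psi:[N]\to[B]$, define the *key* $\phi(x)=(f(x),\psi(x))$. Let $w(x)$ be the number of inputs with the same key as $x$. Since $\mathbb E_\psi w(x)\le2$, we can choose $\psi$ with

$$\sum_{x\in[N]}w(x)\le4N,\qquad\sum_{x\in Y}w(x)\le4|Y|.\tag{4}$$

**Chains.** Start $m=\lceil N/R\rceil\le N/64$ live chains. In column $0$, the key of a chain is its own identifier. For column $k\ge1$, we choose a hash function $\pi_k$ from keys to $[N]$. A live chain with current key $y$ proposes the input $x=\pi_k(y)$. If another chain proposes an input with the same key as $x$, the chain dies. Otherwise it *visits* $x$, and its key becomes $\phi(x)$. Live chains thus have distinct keys in every column.

Let $v$ be the fraction of $Y$ visited so far, let $l$ be the fraction of dead chains, and put $\Psi=v-l/32$. Suppose that $v<1/64$ and $\Psi\ge0$. Then more than $m/2$ chains are live.

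For random $\pi_k$, (4) bounds the expected increase of $l$ by $4m/N$. A live chain proposes an unvisited element of $Y$ with probability at least $\frac{63}{64}|Y|/N$. By (4), it proposes an element of $Y$ and dies with probability at most $4m|Y|/N^2\le|Y|/(16N)$. Surviving chains visit distinct inputs, so the expected increase of $v$ is at least $m/(4N)$.

Some $\pi_k$ therefore raises $\Psi$ by at least $m/(8N)\ge1/(8R)$, and we choose it. Since $\Psi\le v$, we reach $v\ge1/64$ within $R$ columns, and the round ends.

We store the hash functions and a sorted dictionary. For each chain, the dictionary maps its last column and last key to its identifier.

**Listing $f^{-1}(y)$.** For each round, each $i\in[B]$ and each column $k\ge1$, start with the key $(y,i)$ in column $k$. Apply $\phi\circ\pi_{k+1},\phi\circ\pi_{k+2},\dots$ until the current column and key are in the dictionary, or the columns run out. If a chain is found, replay it up to column $k$, and report the input it visits there if $f$ maps that input to $y$. In total this takes $\tilde O(BR^2t_f)$ time.

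Every $x\in f^{-1}(y)$ is visited by some chain in some column $k$. The walk that starts from $(y,\psi(x))$ in that column follows this chain. Live chains have distinct keys, so the first dictionary entry it meets is the chain's own. Hence $x$ is reported. ∎

**Lemma 2.7 (low dimension).** *For $c,\sigma,\varepsilon$ as in Theorem 1.1, there are $c_0\in(1,c)$ and $\delta>0$ with the following property. In dimension $D\le n^\delta$, there is a deterministic $c_0$-AFN structure with space $O(n^{1+\sigma+\varepsilon})$ and either*

- *query time $O(n^{Q_c(\sigma)+\varepsilon})$ and preprocessing time $O(n^{1+\sigma+\varepsilon})$, or*
- *query time $O(n^{\Lambda_c(\sigma)+\varepsilon})$ and polynomial preprocessing time.*

*Proof.* Choose $\alpha<c_0^2-1<g$ with $\alpha$ close to $g$, and choose $\gamma$ small. For the first variant, apply Lemma 2.5 with $s=1$ and $u=\sigma$. Store the buckets explicitly and return the furthest point found. The bounds follow because $\rho_\alpha(\sigma)\to Q_c(\sigma)$ as $\alpha\to g$.

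For the second variant we may assume $\sigma<u_c$. Apply Lemma 2.5 with $u=u_c$ and $s=(1+\sigma)/(1+u)$, and discard the contents of the buckets. The remaining tree and the input points occupy $O(n^{1+\sigma+2\gamma})$ words.

Define a function $f$ on tuples $(p,i_1,\dots,i_h)$, where $p\in P$ and $1\le i_j\le K^{u+\gamma}$, by routing $p$ from the root. At each node, $p$ enters the first ball child whose ball contains it. If there is none, it enters the $i_{\ell+1}$-th filter child containing it, where $\ell$ is the number of filter edges taken so far. If $p$ reaches a bucket, $f$ returns the name of that bucket. In all other cases $f$ returns a value private to the tuple.

The fiber of a bucket consists of exactly one tuple for each of its points. We have $N\le n^{1+su+\gamma}$, $B\le n^{1-s+\gamma}$ and $t_f=O(n^\gamma)$. Lemma 2.6 with $R=n^{1-s}$ uses $\tilde O(n^{1+\sigma+\gamma})$ words and lists a bucket in time $\tilde O(n^{3(1-s)+2\gamma})$. Up to an arbitrarily small loss, the query exponent is therefore

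$$sQ_c(u)+3(1-s)=3-(1+\sigma)\,\frac{3-Q_c(u)}{1+u}.$$

The last fraction is the Rayleigh quotient, at the vector $(1,\sqrt u)$, of the matrix

$$\begin{pmatrix}2+g^2&g\sqrt{1-g^2}\\ g\sqrt{1-g^2}&-g^2\end{pmatrix}.$$

This matrix has trace $2$ and determinant $-3g^2$. Its top eigenvalue is $1+\sqrt{1+3g^2}=3-\chi_c$, with eigenvector $(1,\sqrt{u_c})$. So the exponent equals $3-(1+\sigma)(3-\chi_c)=\Lambda_c(\sigma)$. The quotient is strictly smaller at $u=\sigma$, which also shows that $\Lambda_c(\sigma)<Q_c(\sigma)$. ∎

### 2.3 Dimension Reduction via Expanders

In this subsection $P$ lies in the unit ball, $\eta\in(0,1/2]$, and $d$ is padded to a power of four. We first split the space into blocks that preserve inner products between *data* points. The proof is in Appendix B.

**Claim 2.8.** *There are powers of four $m=O(\eta^{-4}\log^3(nd))$ and $J=d/m$, and linear maps $x\mapsto x^{(i)}\in\mathbb R^m$ for $i\in[J]$, such that*

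$$\mathbb E_i\langle x^{(i)},y^{(i)}\rangle=\langle x,y\rangle\qquad\text{for all }x,y\in\mathbb R^d,\tag{5}$$

$$\big|\langle p^{(i)},p'^{(i)}\rangle-\langle p,p'\rangle\big|\le\eta^2\qquad\text{for all }p,p'\in P,\ i\in[J].\tag{6}$$

*The maps take $O(d)$ words and can all be applied to a vector in total time $\tilde O(d)$. They can be found in deterministic time $\tilde O(nd(n+d))$, or with high probability in time $\tilde O(d)$.*

Place the graph of Fact 2.1 on $[J]$, with $\zeta=\eta$ and degree $k=\eta^{-O(1)}$. The $j$-th *sketch* concatenates the blocks adjacent to $j$, counted with multiplicity:

$$\Pi_jx=k^{-1/2}\big(x^{(i)}\big)_{i\sim j}\in\mathbb R^{km}.$$

**Lemma 2.9.** *We have $\big|\|\Pi_jp\|^2-\|p\|^2\big|\le\eta^2$ for all $j$ and all $p\in P$. For every $q\in\mathbb R^d$, we have $\mathbb E_j\|\Pi_jq\|^2=\|q\|^2$ and*

$$\mathbb E_j\max_{p\in P}\big|\langle\Pi_jp,\Pi_jq\rangle-\langle p,q\rangle\big|\le3\eta\|q\|.$$

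*Proof.* The first two statements follow from (6), (5) and the regularity of the graph.

For the third, choose $x_j\in P\cup(-P)$ so that $\langle\Pi_jx_j,\Pi_jq\rangle-\langle x_j,q\rangle$ equals the $j$-th maximum. Define

$$y_i=\mathbb E_{j\sim i}\,x_j-\mathbb E_j\,x_j.$$

By the symmetry of the graph and (5), the quantity to be bounded equals $\mathbb E_i\langle y_i^{(i)},q^{(i)}\rangle$. By Cauchy–Schwarz and (5), this is at most $\big(\mathbb E_i\|y_i^{(i)}\|^2\big)^{1/2}\|q\|$.

Each $y_i$ is a linear combination of data points whose coefficients have total absolute value at most $2$. So (6) gives $\|y_i^{(i)}\|^2\le\|y_i\|^2+4\eta^2$. Applying $\|M-M_0\|\le\eta$ to each coordinate gives $\mathbb E_i\|y_i\|^2\le\eta^2\,\mathbb E_j\|x_j\|^2\le\eta^2$. The bound follows, as $\sqrt5\le3$. ∎

### 2.4 Efficient Querying and Final Construction

*Proof of Theorem 1.1.* Take $c_0$ and $\delta$ from Lemma 2.7. If $d\le n^\delta$, that lemma already proves the theorem, including the statement about $d=n^{o(1)}$.

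Otherwise, translate and scale so that $0\in P$ and $\max_{p\in P}\|p\|=1$; the case where all points coincide is trivial. Put

$$\theta=\tfrac12\big(c_0^{-2}-c^{-2}\big),\qquad\eta=\frac{\theta}{32(1+\log_2d)}.$$

The sketches of Section 2.3 then have dimension $D=km=\tilde O(1)$, and $JD=\tilde O(d)$. If $D>n^\delta$, then $n=\tilde O(1)$ and a linear scan suffices. If not, store $P$ and build the structure of Lemma 2.7 on each of the $J\le d$ sets $\Pi_jP$.

This gives the stated space and preprocessing bounds. In the randomized variant, the only random event is (6), which does not involve any query.

**The average candidate is good.** Fix $q$ and let $F=\max_{p\in P}\|p-q\|$. Our normalization gives $F\ge\max\{1/2,\|q\|\}$. Define

$$\Delta_j=\|\Pi_jq\|^2-\|q\|^2,\qquad\mathrm{est}_j(p)=\|\Pi_j(p-q)\|^2-\Delta_j,\qquad e_j=\max_{p\in P}\big|\mathrm{est}_j(p)-\|p-q\|^2\big|.$$

By Lemma 2.9,

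$$\mathbb E_j\Delta_j=0,\qquad\mathbb E_je_j\le\eta^2+6\eta\|q\|\le16\eta F^2.\tag{7}$$

Let $p_j\in P$ be the answer of the $j$-th structure to the query $\Pi_jq$. It is a $c_0$-AFN in the sketch, so

$$\|p_j-q\|^2+e_j+\Delta_j\ \ge\ \|\Pi_j(p_j-q)\|^2\ \ge\ c_0^{-2}\big(F^2-e_j+\Delta_j\big).$$

Averaging over $j$ and using (7), we obtain

$$\mathbb E_j\|p_j-q\|^2\ge\big(c_0^{-2}-32\eta\big)F^2\ge\big(c^{-2}+\theta\big)F^2.\tag{8}$$

**Queries with fresh coins.** Every candidate has $\|p_j-q\|^2\le F^2$. By (8), at least a $\theta$ fraction of the candidates are $c$-AFNs. Sample $O(\log n)$ indices $j$, compute their candidates and the exact distances to $q$, and return the furthest. This proves property 2.

**Deterministic queries.** We use the following tournament.

> **Algorithm 2: Deterministic query**
>
> 1. Compute $\Pi_jq$ and $p_j$ for all $j\in[J]$. The winner of the interval $\{j\}$ is $p_j$.
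> 2. Process the dyadic intervals $G\subseteq[J]$ in increasing order of length. Of the winners of the two halves of $G$, the one with the larger value of $\mathbb E_{j\in G}\,\mathrm{est}_j(\cdot)$ wins $G$.
> 3. Return the winner of $[J]$.

Step 1 makes $J\le d$ queries to the structures of Lemma 2.7. Step 2 takes time $O(JD\log J)=\tilde O(d)$.

Let $e_G=\mathbb E_{j\in G}\,e_j$. Both estimates compared at $G$ have error at most $e_G$. So the true squared distance of the winner is at least the average of those of the two contestants, minus $2e_G$. By induction, the winner of $G$ has squared distance at least

$$\mathbb E_{j\in G}\|p_j-q\|^2-2e_G\log_2|G|.$$

For $G=[J]$, (7) and (8) bound this from below by $(c^{-2}+\theta-32\eta\log_2J)F^2\ge F^2/c^2$. This proves property 1. ∎

## A Omitted details and proofs in Section 2.1

*Proof of Claim 2.4.* Assume $\xi<\min\{1,\lambda\}$, and let $p_0=\frac14K^{-b^2-2b\xi}$. Take $L=\lceil C_0t^2\rceil$, where the constant $C_0\ge b^2$ is so large that a standard Gaussian $w\in\mathbb R^L$ satisfies

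$$\Pr\big[\|w\|^2>(1+\xi)L\big]\le e^{-\xi^2L/8}\le p_0.$$

**Discretization.** Round $x,y$ towards zero on a grid of spacing $\zeta/\sqrt L$, and round $a,w$ towards zero on a grid of spacing $\zeta t/\sqrt L$. Rounding never increases a norm. For a small constant $\zeta$, it changes each inner product of $a$ or $w$ with $x$ or $y$ by at most $\xi t/8$.

By a volume bound, the relevant balls contain $e^{O(L)}=K^{O(1)}$ grid points, and these can be enumerated in time $K^{O(1)}$. It suffices to prove (W1) for grid triples with $\xi/2$ in place of $\xi$, and (W2) for grid points with the threshold $(\ell-\xi/2)t$. Let $\nu$ be the law of a standard Gaussian that is conditioned on $\|w\|^2\le(1+\xi)L$ and then rounded.

**One sample.** Fix a grid triple $(a,x,y)$, and let

$$\mathcal E=\big\{z:\ \langle z,x\rangle\ge-\xi t/4,\ \ \langle z,y\rangle\ge-\xi t/4,\ \ \langle z,a\rangle\le\xi bt^2\big\}.$$

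For large $K$, this set has Gaussian measure at least $1/2$. Translating by $a$ multiplies the density at $z$ by $e^{-\langle a,z\rangle-\|a\|^2/2}$, which is at least $K^{-b^2-2b\xi}$ on $\mathcal E$. So $a+\mathcal E$ has measure at least $2p_0$. It follows that a sample from $\nu$ *serves* the triple, meaning that it satisfies the grid version of (W1), with probability at least $p_0$.

By the Gaussian tail bound, a sample from $\nu$ has $\langle w,x\rangle\ge(\ell-\xi/2)t$ with probability at most

$$p'_\ell=2\exp\Big(-\frac{(\ell-\xi)^2t^2}{2(1+\xi)^2}\Big)=K^{-\ell^2+O(\xi)}.$$

**Greedy selection.** We choose $T_0=\lceil K^\xi/p_0\rceil=K^{b^2+O(\xi)}$ vectors one at a time. After $i$ choices, let $n_i$ be the number of unserved triples. Let $\deg_i(x,\ell)$ be the number of chosen vectors with $\langle w,x\rangle\ge(\ell-\xi/2)t$. Define

$$\Phi_i=n_i(1-p_0)^{T_0-i}+\sum_{x,\ell}2^{\deg_i(x,\ell)-2T_0p'_\ell-K^\xi}\,(1+p'_\ell)^{T_0-i}.$$

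Initially $\Phi_0\le K^{O(1)}2^{-K^\xi}<1$. A sample from $\nu$ does not increase $\Phi$ in expectation. Hence choosing the grid vector of squared norm at most $(1+\xi)L$ that minimizes $\Phi_{i+1}$ keeps $\Phi$ below $1$.

At the end every triple is served. Moreover, since $\ell\le b$, every degree is at most $2T_0p'_\ell+K^\xi\le K^{b^2-\ell^2+O(\xi)}$. ∎

## B Omitted details and proofs in Section 2.3

*Proof of Claim 2.8.* We use the standard sign-balancing procedure. Given $a_1,\dots,a_N\in\mathbb R^k$, it finds in time $O(Nk)$ a vector $s\in\{\pm1\}^k$ with

$$|\langle a_j,s\rangle|\le\|a_j\|\sqrt{2\ln(2N)}\qquad\text{for all }j.$$

It fixes the signs one at a time so as to minimize the conditional expectation of $\sum_j\cosh\big(\sqrt{2\ln(2N)}\,\langle a_j,s\rangle/\|a_j\|\big)$, omitting zero vectors.

Every application below has $N\le(nd)^2$. For a suitable $\tau=O(\log(nd))$, we therefore obtain $|\langle a_j,s\rangle|\le\|a_j\|\sqrt\tau$. By Hoeffding's inequality, uniformly random signs achieve this in all applications at once with high probability.

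**Flattening.** As in [AC06], multiply the coordinates by signs and apply the orthonormal Walsh–Hadamard transform. Each of the $nd$ resulting coordinates of the data is a linear form in the signs, with coefficient vector of norm at most $1/\sqrt d$. In time $O(nd^2)$ we can thus ensure that $p_i^2\le\tau/d$ for all $p\in P$ and all coordinates $i$. From now on we work in these coordinates.

**Halving.** For a set $I$ of coordinates, put

$$E_I(p,p')=\frac d{|I|}\sum_{i\in I}p_ip'_i.$$

Suppose $|I|=2k$. Pair up its coordinates, and use one sign per pair to decide which member goes to each half of $I$. For either half $I'$, the difference $E_{I'}(p,p')-E_I(p,p')$ is a linear form in the signs, and the forms for the two halves are opposite. The coefficient vector has norm at most $\tau/\sqrt k$. Balancing the $n^2$ forms makes all these differences at most $\tau^{3/2}/\sqrt k$ in absolute value.

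Start from $I=[d]$ and halve until all blocks have size $m$. This takes time $O(n^2d\log d)$. The errors form a geometric series with sum at most $4\tau^{3/2}/\sqrt m$. Let $m$ be the least power of four for which this is at most $\eta^2$, or let $m=d$ if that is smaller, in which case there is no error.

Finally, let $x^{(i)}$ be $\sqrt J$ times the restriction of the transformed vector $x$ to the $i$-th block. Orthogonality of the transform gives (5), and the error bound gives (6). ∎
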